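# The Time Cost of Picking Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pick-an-object (PAO) mechanisms replace a long rank-order list with a sequence of choices from menus. With $n$ agents, the PAO implementation of top trading cycles (TTC) can last $n$ periods. We show that no other design is substantially faster. Any mechanism that finds the TTC allocation, and in which agents send $b$ bits per period, needs $\Omega(n/(b\log^8 n))$ periods. Up to logarithmic factors, this is the time needed to collect everyone's entire ranking. The bound allows arbitrary questions, randomization and a known prior. It extends to every efficient and truthful mechanism that respects top priorities, when these priorities are spread across the agents. Some condition of this kind is necessary: we implement serial dictatorship truthfully, with short messages, in $O(\sqrt n\log^4 n)$ periods, although every PAO mechanism for an efficient rule needs $n$.

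*Keywords*: Market Design, Matching, Sequential Mechanisms, Top Trading Cycles, Communication Complexity.

## 1. Introduction

An assignment system can learn what its participants want in two ways. A direct mechanism asks once, for a complete ranking, which is a lot to ask when there are thousands of options. A sequential mechanism asks for little at a time, but asks repeatedly, and every period of questions takes real time.

Bó and Hakimov (2023) make the case for the second approach. In their *pick-an-object* (PAO) mechanisms, agents choose from shrinking menus and keep their last choice. These mechanisms implement rules such as top trading cycles (TTC) that have no obviously strategy-proof implementation (Li, 2017). In the laboratory, PAO produces more truthful play under TTC than the direct mechanism does. The authors also point out the drawback, which is a longer running time. With $n$ agents and $n$ objects, TTC can take $n$ periods, enough for each agent to recite her whole ranking.

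There is reason to hope that this delay can be avoided. TTC uses very little information, a polylogarithmic number of bits per agent on average (Gonczarowski and Thomas, 2024). While one group of agents trades, the designer could ask the others hypothetical questions and prepare for the situations that are likely to arise. Can a well-designed mechanism combine short messages with few periods?

In this paper we show that it cannot. For TTC, the number of periods multiplied by the length of an agent's message is at least $n$, up to logarithmic factors (Theorem 1). This determines the trade-off between time and message length, and it shows that the PAO mechanism is nearly the fastest mechanism with messages of its size (Corollary 1).

The designer cannot escape by changing the rule. Suppose that she wants efficiency, truthful behavior in equilibrium, and a guarantee that a student who ranks her neighborhood school first is admitted to it. With $k$ neighborhood schools and short messages, she needs almost $k$ periods (Theorem 2). For some objectives, incentives account for the entire delay: they raise the required time from two periods to almost $n$ (Corollary 2).

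Finally, we show that the priority guarantee matters. Every PAO mechanism for an efficient rule needs $n$ periods (Proposition 1), but serial dictatorship (SD) has a truthful implementation that takes about $\sqrt n$ (Theorem 3). TTC and SD produce the same lottery when roles are assigned at random (Abdulkadiroğlu and Sönmez, 1998). With roles fixed, they differ sharply in the time they require.

### Related Literature

Bó and Hakimov (2023) and Mackenzie and Zhou (2022) study which rules can be implemented through menus, and with what incentives. Our lower bounds cover both classes of mechanisms.

The closest paper on running time is Zheng and Garg (2019). They compute TTC in $O(n)$ rounds, with each agent broadcasting $O(\log n)$ bits per round. They also show that the problem is hard for the class CC, which is conditional evidence against fast parallel computation. Theorem 1 shows unconditionally that their round bound is nearly optimal. They note that an algorithm of Amira, Giladi and Lotker (2010) finds an efficient allocation in $O(\sqrt n)$ rounds. That algorithm lets an agent send a separate message to every object in each round, whereas Theorem 3 allows her one short message.

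Dobzinski, Nisan and Oren (2014), Alon et al. (2015), and Mehra, Mukhopadhyay and Shah (2026) bound the interaction needed for approximately maximum matching, for which logarithmically many randomized rounds suffice. Gonczarowski et al. (2019) show that stable marriage requires quadratic total communication when both sides have private preferences. An argument based on total communication cannot prove Theorem 1, because TTC needs so little of it. Fadel and Segal (2009), Assadi et al. (2020), and Rubinstein et al. (2021) study the communication cost of incentives in environments with money.

Our proofs draw on several earlier ideas. The hard instance is a form of pointer chasing (Nisan and Wigderson, 1993; Assadi, Chen and Khanna, 2019). Its steps are those of the Thorp (1973) shuffle, and their schedule was suggested by the unpredictable paths of Benjamini, Pemantle and Peres (1998). Theorem 2 adapts the characterization of TTC by Ma (1994) to lotteries. Theorem 3 uses reweighting in the manner of Clarkson (1995) and Assadi (2024). It also uses the familiar fact that a change in greedy matching travels along a single chain (see Mayr and Subramanian, 1992).

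## 2. Examples

In both examples, some objects come in pairs. Agents who want these objects prefer earlier pairs to later ones, but their order within each pair is private.

**Example 2.1 (Asking ahead).** Under SD, agent $2i-1$ takes her favorite from pair $i$, and agent $2i$ takes the other object. A designer who suspects this structure can, in one period, offer each agent $2i-1$ the menu of pairs $i,i+1,\ldots$ and the option of remaining unassigned. In a second period she confirms the allocation by offering each agent $2i$ what would be left for her. The procedure is fast because she can foresee which part of each ranking will matter.

**Example 2.2 (Ownership magnifies a choice).** Now let every object have an owner. There are additional agents $a_0,a_1,\ldots,a_w$, with $w$ even. For $j\ge1$, agent $a_j$ ranks the object of $a_{j-1}$ first, followed by the pairs. The owners of the paired objects rank the objects of $a_1,\ldots,a_w$ first, in that order.

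If $a_0$ ranks the object of $a_w$ first, one cycle removes $a_0,\ldots,a_w$ and leaves the pairs untouched. If she keeps her own object, then $a_1,\ldots,a_w$ trade, one after another, for the first $w/2$ pairs. A single choice therefore moves the relevant part of everyone else's ranking by $w$ positions. Theorem 1 rests on a long sequence of such moves.

## 3. Model

There is a finite set $A$ of **agents** and a finite set $O$ of **objects**. Object $o$ has a capacity $q_o\ge1$ and a publicly known priority order over agents. The null object $\emptyset$ has unlimited capacity. Each agent $a$ has a private strict preference $P_a$ over $O\cup\{\emptyset\}$. An **allocation** assigns an element of $O\cup\{\emptyset\}$ to each agent, subject to the capacities. Logarithms and entropies are in base 2.

In a **housing market** there are $n$ agents and $n$ objects of unit capacity. Each agent has the highest priority at a different object, which she **owns**. All objects are acceptable and everyone receives one. In the TTC algorithm, each agent points to the owner of her favorite remaining object, and a cycle trades and leaves. The outcome does not depend on the order in which cycles are removed, and the rule is efficient and strategy-proof (Shapley and Scarf, 1974; Roth, 1982).

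**Definition 1.** In each period of a **mechanism with bandwidth $b$**, the designer gives each agent arbitrary information and a set of at most $2^b$ admissible messages. The agents reply simultaneously. The designer may randomize, and eventually stops and announces an allocation. A **protocol** is a mechanism together with a strategy for each agent and each of her preferences. Its **duration** is the largest expected number of periods over all preference profiles.

Only the agents' messages are limited. They need not be choices from menus, and computation is free. A PAO mechanism is the special case in which each message is a pick from a menu, each new menu is a subset of the previous one without the previous pick, and agents receive their last picks. Its bandwidth is $\lceil\log(|O|+1)\rceil$. It **sequentializes** a rule if it produces that rule's allocation whenever agents always pick their favorite.

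**Definition 2.** A protocol is **truthful** if, at every profile and for every $o\in O\cup\{\emptyset\}$, no agent can deviate so as to raise her probability of receiving something at least as good as $o$. It is **efficient** if its allocation is always Pareto efficient.

For deterministic protocols, truthfulness is ex-post equilibrium. It is weaker than the perfect ex-post equilibrium used by Bó and Hakimov.

**Definition 3.** The **residents** of $o$ are the $q_o$ agents with the highest priority at $o$. A protocol **respects top priorities** if a resident of $o$ who ranks $o$ first always receives it. A market has **$k$ neighborhoods** if there are $k$ objects whose sets of residents are pairwise disjoint.

Respect for top priorities is a version of the mutual best axiom of Morrill (2013). A housing market has $n$ neighborhoods.

## 4. The Duration of Sequential Mechanisms

Shrinking menus alone make PAO mechanisms slow.

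**Proposition 1.** *With $n$ agents, $n$ objects of unit capacity and unrestricted preferences, every PAO mechanism that sequentializes an efficient rule has duration at least $n$.*

Example 2.1 shows how a less restrictive format can avoid this problem. Our main result says that no format avoids it for TTC.

**Theorem 1.** *There is a constant $c>0$ with the following property. For all $n\ge2$ and $b\ge1$, there is a distribution of preferences in the $n$-agent housing market, independent across agents, under which every protocol with bandwidth $b$ that stops within $r$ periods, where*
$$1\le r\le \frac{c\,n}{b\log^8 n},$$
*produces the TTC allocation with probability less than $1/2$.*

The theorem makes no assumption about incentives, and the designer may know the distribution.

To see the difficulty, consider a chain of agents in which each one's choice determines which question should be put to the next. If each agent faces $m$ possible questions, each about objects reserved for her, then the chain has length at most $n/m$. The designer can either follow the chain or ask all $m$ questions, so about $\sqrt n$ periods suffice.

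We therefore make the agents share one ordered line of objects, which is used up from the front. The front moves in jumps of all sizes, with larger jumps proportionally rarer. A chain of nearly $n$ agents then fits in the market, yet the position of the front $j$ steps ahead is uncertain by more than $j$ places. Most of the proof consists of showing that arbitrary advance messages do little to remove this uncertainty.

An agent can send her whole ranking in $O(1+n\log n/b)$ periods, so the bound is nearly tight at every bandwidth.

**Corollary 1.** *The least duration of a truthful protocol for TTC with bandwidth $b$ is $\Omega(n/(b\log^8 n))$ and $O(1+n\log n/b)$.*

The usual PAO implementation of TTC removes a cycle in every period, and so lasts at most $n$ periods. It is optimal for its bandwidth up to a factor $O(\log^9 n)$.

### 4.1. The cost of incentives

The next result replaces the requirement to run TTC by general objectives, and allows arbitrary capacities.

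**Theorem 2.** *In a market with $k\ge2$ neighborhoods, every truthful and efficient protocol with bandwidth $b$ that respects top priorities has duration at least $ck/(2b\log^8k)$.*

We can also isolate the effect of incentives. Consider three requirements in a housing market:

1. An agent who ranks her own object first keeps it.
2. Two agents who rank each other's objects first exchange them.
3. If $a$ ranks the object of $a'\ne a$ second and $a'$ ranks that of $a$ first, then either $a$ gets her first choice or the two exchange objects.

Ekici and Yenmez (2026, Theorem 1) show that TTC is the only deterministic strategy-proof rule satisfying all three. Yet the requirements involve only first and second choices. A designer unconcerned with incentives can collect these, complete the rankings arbitrarily, and run TTC.

**Corollary 2.** *Requirements 1–3 can be met in two periods with one pick per period. Every deterministic truthful protocol that meets them with bandwidth $O(\log n)$ has duration $\Omega(n/\log^9n)$.*

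### 4.2. Serial dictatorship

Respect for top priorities cannot be dropped from Theorem 2.

**Theorem 3.** *With $n\ge2$ agents and $n$ objects of unit capacity, there is a truthful protocol with bandwidth $O(\log n)$ and duration $O(\sqrt n\log^4n)$ that always produces the SD allocation for a given order of the agents.*

Under SD, a discrepancy in the set of available objects can move but cannot grow, in contrast to Example 2.2. The designer can therefore forecast what the first half of the agents will take, process both halves simultaneously, and repair the few mistakes afterwards.

## 5. Conclusion

The running time of the PAO implementation of TTC is nearly unavoidable. A designer who wants efficiency, truthfulness and respect for widely held priorities can divide the elicitation between long messages and many periods. In the worst case she cannot substantially reduce their product.

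The results have limits. They are asymptotic, the constants are poor, and typical markets may clear much faster than our construction. The messages in Theorem 3 are short, but they are not simple picks. We do not know whether $\sqrt n$ is optimal for SD, and we have not determined the time required by deferred acceptance.

## Appendix A. Proofs

### Proof of Proposition 1

Let everyone rank $o_1,\ldots,o_n,\emptyset$ in this order. We claim that every pick in period $t\le n$ lies in $\{o_1,\ldots,o_t\}$. Otherwise, take the first period $t$ in which this fails. Some agent $a$ then receives a menu containing none of these objects.

Change the preferences of all other agents so that $\emptyset$ comes immediately after $o_1,\ldots,o_{t-1}$. Play before period $t$ is unchanged, so $a$ receives the same menu and ends with something worse than $o_t$. Efficiency prevents anyone else from receiving $o_t$. It is thus unassigned although $a$ prefers it to her assignment, a contradiction.

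At the original profile $o_n$ must be assigned, and by the claim it cannot be picked before period $n$. ∎

### Proof of Theorem 1

We define a relay problem, embed it in a housing market, and bound the time needed to solve it.

#### The relay problem

Take $c=2^{-23}$. Let $d$ be the largest integer with $34d\,2^d\le n$, and let $\kappa$ be the least integer with $2^\kappa\ge2^{11}bd^7$. Put $h=d-\kappa$ and $K=2^h$. The hypothesis on $r$ gives
$$K\ge \frac{n}{2^{19}b\log^8n}\ge16r. \tag{1}$$

Let $\nu(u)$ be the exponent of the largest power of 2 dividing $u$. Players $v=1,\ldots,V$ stand in a line, divided into consecutive **blocks** $u=1,\ldots,K$. Block $u$ has $\ell(u)=\kappa+\nu(u)\le d$ players, who control the binary digits $0,1,\ldots,\ell(u)-1$, respectively. Write $w_v=2^j$ if player $v$ controls digit $j$.

A **state** is an integer $s\in[0,2^d)$. Its **address** for player $v$ is the string of $d-1$ digits obtained by deleting the digit she controls. She privately holds a **table** $X_v$ with one bit per address. All these bits are independent and uniform.

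The map $\phi_v$ flips her digit of $s$ if her table has a 1 at the address of $s$, and otherwise leaves $s$ unchanged. Each $\phi_v$ is a bijection. Set $s_1=0$ and $s_{v+1}=\phi_v(s_v)$, and let $x_v$ be the address of $s_v$ for player $v$. The task is to find $s_{V+1}$.

**Lemma 1.** *There is a housing market with $n$ agents, including one agent for each player, with the following properties. Each player's ranking depends only on her table, all other rankings are fixed, and the TTC allocation determines $s_{V+1}$.*

*Proof.* Put $\Delta_v=\sum_{v'<v}(2+w_{v'})$. For $p=\Delta_v+s$, where $s$ is a state, define
$$y_v(p)=1+\frac{\phi_v(s)-s}{w_v}\in\{0,1,2\}.$$
Set $y_v(p)=0$ for other $p$. The positions $p_v=\Delta_v+s_v$ satisfy $p_1=0$ and
$$p_{v+1}=p_v+2+y_v(p_v)w_v. \tag{2}$$

We identify each agent with her object. For $0\le p<\sum_v(2+2w_v)$, **cell** $p$ consists of three sellers $H_{p,0},H_{p,1},H_{p,2}$. **Stage** $v$ consists of a reader $R_v$, who represents player $v$, and, for each $y\in\{0,1,2\}$, a switch $Z_{v,y}$ and a team of buyers $B_{v,y,j}$ with $1\le j\le3(1+yw_v)$. Rankings begin as follows and are completed in any fixed way.

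| Agent | Beginning of her ranking |
|---|---|
| $R_v$ | The cells in increasing order, with $H_{p,y_v(p)}$ first within cell $p$ |
| $H_{p,y}$ | For $v=1,2,\ldots$ in turn: $Z_{v,y}$, then all buyers of stage $v$ in lexicographic order |
| $Z_{v,y}$ | $R_v$, then the last buyer of team $(v,y)$ |
| $B_{v,y,1}$ | $H_{0,y},H_{1,y},\ldots$ |
| $B_{v,y,j}$, $j>1$ | $B_{v,y,j-1}$, then all sellers in lexicographic order |

The number of agents used is
$$\sum_v(19+15w_v)\le34\sum_u2^{\ell(u)}\le34(h+1)2^d\le n.$$
Any additional agents rank their own objects first.

Suppose that the stages before $v$ and the cells before $p=p_v$ have left, and that all other stages and cells are intact. Let $y=y_v(p)$. Remove the following cycles in order.

1. The cycle $R_v\to H_{p,y}\to Z_{v,y}\to R_v$.
2. For each $y'\ne y$, the cycle from $H_{p,y'}$ to $Z_{v,y'}$, through team $(v,y')$ from last to first, and back to $H_{p,y'}$.
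3. One two-agent cycle for each buyer of team $(v,y)$, in increasing order. At this point every remaining seller points to the first remaining buyer of that team. The first buyer points to $H_{p+1,y}$. Each later buyer, once her predecessor has left, points to the first remaining seller.

Steps 1 and 2 remove cell $p$, and step 3 removes exactly the next $1+yw_v$ cells. All of stage $v$ has now left. By (2), the supposition holds for $v+1$.

By induction, $R_V$ receives $H_{p_V,y_V(p_V)}$. This determines $p_{V+1}$ and hence $s_{V+1}$. ∎

A protocol for the market thus gives one for the relay problem, since the designer can simulate agents whose rankings are fixed. By averaging over all random choices, it suffices to consider a deterministic protocol that lasts exactly $r$ periods.

Let $\Pi_t$ be the record of all messages in the first $t$ periods. A player's message is a function of her table and the earlier record. Therefore **the tables are independent conditional on $\Pi_t$**.

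#### Measuring what the designer knows

Order the addresses, and write $X_v(<x)$ for the entries preceding address $x$. Let $M_v^{t+1}$ be the message of $v$ in period $t+1$. With entropy and mutual information computed conditional on the realized value of $\Pi_t$, define
$$c_v^t(x)=1-H\big(X_v(x)\mid X_v(<x)\big),\qquad g_v^t(x)=I\big(X_v(x);M_v^{t+1}\mid X_v(<x)\big).$$
Both are nonnegative functions of $\Pi_t$, and $c_v^0=0$. The chain rule gives
$$\sum_xg_v^t(x)\le b. \tag{3}$$

Put
$$C_v^t=c_v^t(x_v),\qquad G_v^t=\sum_{t'<t}g_v^{t'}(x_v),\qquad\theta=\frac1{2d^2},\qquad\eta=\frac1{16d^4}.$$
Player $v$ is **exposed** at time $t$ if $C_v^{t'}>\theta$ for some $t'\le t$. A block is exposed if one of its players is. Exposure of block $u$ at time $t$ is determined by $\Pi_t$ and the tables of blocks $1,\ldots,u$. Player $v$ is **lucky** if $C_v^t>\theta$ and $G_v^t\le\eta$ for some $t\le r$.

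**Lemma 2.** *Each player is lucky with probability at most $1/(8d^2)$.*

*Proof.* Let $X_{-v}$ denote the other players' tables. By conditional independence, the law of $X_v$ given $\Pi_{t+1}$ depends only on $\Pi_t$ and $M_v^{t+1}$. Moreover, $M_v^{t+1}$ is independent of $X_{-v}$ given $\Pi_t$. Hence
$$E[c_v^{t+1}(x)\mid\Pi_t,X_{-v}]=c_v^t(x)+g_v^t(x).$$
The address $x_v$ is a function of $X_{-v}$. Thus $C_v^t-G_v^t$ is a martingale for the filtration generated by $(\Pi_t,X_{-v})$, and $G_v^{t+1}$ is known at time $t$.

Let $\tau$ be the first $t$ at which $t=r$, $C_v^t>\theta$, or $G_v^{t+1}>\eta$. Then $E[C_v^\tau]=E[G_v^\tau]\le\eta$. A lucky player has $C_v^\tau>\theta$, so Markov's inequality gives the bound $\eta/\theta=1/(8d^2)$. ∎

**Lemma 3.** *Condition on $\Pi_t$ and all tables outside block $u$. For each state $s$, the probability that $u$ is unexposed at time $t$ and the state leaving $u$ is $s$ is at most $e\,2^{-\ell(u)}$.*

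*Proof.* The state entering $u$ is fixed by the conditioning. The players of $u$ control distinct digits, so reaching $s$ prescribes one address and one bit for each of them. If $c_v^t>\theta$ at one of these addresses, the event is impossible.

Otherwise each of these entries has entropy at least $1-\theta$ given $\Pi_t$. By Pinsker's inequality, it takes its prescribed value with probability at most $\frac12+\sqrt{\theta/2}=\frac12(1+\frac1d)$. The entries belong to different tables and are therefore independent. Since $\ell(u)\le d$, the product is at most $e\,2^{-\ell(u)}$. ∎

#### The frontier

We measure progress on a line of **sites** $f=1,\ldots,K$. Block $u$ **guards** the sites in $(u-2^{\nu(u)},u]$. Each site has at most $h+1\le d$ guards, and block $K$ guards every site.

Let $E_f^t$ be the event that no guard of $f$ is exposed at time $t$, and let
$$\pi_f^t=\Pr\big[E_f^t\mid\Pi_t,\text{ tables of blocks }1,\ldots,f-1\big].$$
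Site $f$ is **abandoned** at time $t$ if $\pi_f^{t'}<1/8$ for some $t'\le t$. It is **alive** if $E_f^t$ holds and it is not abandoned, and **dead** otherwise. All sites are initially alive, and dead sites stay dead. The **frontier** $F_t$ is the first site alive at time $t$, or $\infty$ if there is none.

**Lemma 4.** *If player $v$ belongs to block $i>f$, then for every address $x$,*
$$\Pr[F_t=f,\ x_v=x\mid\Pi_t]\le\frac{32e}{2^\kappa(i-f)}\Pr[F_t=f\mid\Pi_t].$$

*Proof.* Condition on $\Pi_t$ throughout. Let $D$ be the event that, at time $t$, site $f$ is not abandoned and every earlier site is either abandoned or guarded by an exposed block with index below $f$. This event is determined by the tables of blocks $1,\ldots,f-1$.

A block with index at least $f$ that guards an earlier site also guards $f$. Hence $\{F_t=f\}=D\cap E_f^t$. Since $\pi_f^t\ge1/8$ on $D$,
$$\Pr[F_t=f]\ge\Pr[D]/8. \tag{4}$$

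Choose $u\in[f,i-1]$ to maximize $\nu(u)$. Both $u-2^{\nu(u)}$ and $u+2^{\nu(u)}$ are divisible by $2^{\nu(u)+1}$, so they lie outside this interval. It follows that $u$ guards $f$, and that $i-f<2^{\nu(u)+1}$.

Fix all tables outside $u$. This determines whether $D$ holds. It also fixes a bijection from the state leaving $u$ to $s_v$, so exactly two values of the former give $x_v=x$. Block $u$ is unexposed on $E_f^t$, and Lemma 3 yields
$$\Pr[F_t=f,\ x_v=x]\le2e\,2^{-\kappa-\nu(u)}\Pr[D]\le\frac{4e}{2^\kappa(i-f)}\Pr[D].$$
Combining this with (4) proves the lemma. ∎

**Lemma 5.** *The expected number of dead sites at time $r$ is at most $K/4+2r$.*

*Proof.* Suppose that $f$ is alive at time $t$ and dead at time $t+1\le r$. Assign it to the first case that applies.

**Case 1: $f=F_t$.** There are at most $r$ such sites.

**Case 2: $E_f^{t+1}$ holds.** Then $f$ is first abandoned at time $t+1$. That event is determined by the variables on which $\pi_f^{t+1}$ conditions, and given it, $E_f^{t+1}$ has probability below $1/8$. Summing over $t$, each site falls in this case with probability at most $1/8$.

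**Case 3: a guard of $f$ contains a lucky player.** The guards of $f$ contain at most $d^2$ players. By Lemma 2, each site falls in this case with probability at most $1/8$.

**Case 4: all remaining sites.** Some player $v$ in a guard of $f$ is exposed at time $t+1$ and is not lucky. Therefore $G_v^{t+1}>\eta$. Also $F_{t'}\le F_t<f$ for all $t'\le t$. Consequently
$$1\le\frac1\eta\sum_{t'<r}g_v^{t'}(x_v)\,\mathbf 1[F_{t'}<f].$$
A block $i>F_t$ guards exactly $\min\{2^{\nu(i)},i-F_t\}$ sites beyond $F_t$. Summing over sites, the number in Case 4 is at most
$$\frac1\eta\sum_{t<r}\ \sum_{i>F_t}\ \sum_{v\text{ in block }i}g_v^t(x_v)\min\{2^{\nu(i)},\,i-F_t\}.$$

The function $g_v^t$ is determined by $\Pi_t$, and each block has at most $d$ players. By Lemma 4 and (3), the expected contribution of each $t$ is at most
$$\frac{32e\,bd}{\eta\,2^\kappa}\ \max_f\sum_{f<i\le K}\min\Big\{1,\frac{2^{\nu(i)}}{i-f}\Big\}. \tag{5}$$
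The indices with $\nu(i)=j$ are spaced $2^{j+1}$ apart, so together they contribute at most $1+\sum_{m=1}^K\frac1{2m}\le d$ to the sum. There are at most $d$ values of $j$. Thus (5) is at most $512e\,bd^7/2^\kappa\le1$, and the expected number of sites in Case 4 is at most $r$.

Adding the four cases proves the lemma. ∎

If block $K$ is exposed at time $r$, then all $K$ sites are dead. By Lemma 5 and (1), this has probability at most $1/4+2r/K\le3/8$. The protocol's answer is a function of $\Pi_r$. By Lemma 3, the probability that it is correct while block $K$ is unexposed is at most $e\,2^{-d}<1/8$. The total probability of success is less than $1/2$, which proves Theorem 1. ∎

### Proof of Corollaries 1 and 2

Consider a protocol that always produces TTC, and let $r=\lfloor cn/(b\log^8n)\rfloor$. If $r\ge1$, apply Theorem 1 to the protocol cut off after $r$ periods. Under the distribution in that theorem, the original protocol lasts at least $r+1$ periods with probability above $1/2$. If $r=0$, it always lasts at least one period, since TTC is not constant. In both cases its duration is at least
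$$\frac{cn}{2b\log^8n}. \tag{6}$$

The upper bounds were explained in the text. For the lower bound in Corollary 2, a deterministic truthful protocol induces a strategy-proof rule. If this rule meets requirements 1–3, it is TTC by the theorem of Ekici and Yenmez, and (6) applies. ∎

### Proof of Theorem 2

Choose one resident in each of the $k$ neighborhoods and call her the owner of that object. Let the other residents rank their neighborhood's object first, and let all remaining agents rank $\emptyset$ first. These agents always receive their first choices, by respect for top priorities and by efficiency, respectively. One unit of each of the $k$ objects is left for the owners.

Restrict the owners to rankings that put these $k$ objects above everything else. We show that the protocol then produces TTC among the owners with probability one. The theorem follows from (6), with $k$ in place of $n$.

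An owner can secure her own object by acting as if it were her favorite. By truthfulness, she always receives something at least as good.

Fix a profile $P$, with TTC cycles $C_1,C_2,\ldots$ in order of removal. We prove by induction on $j$ that $C_1,\ldots,C_j$ trade with probability one at every profile that agrees with $P$ on their members. Fix the preferences of the owners outside these cycles. For $a\in C_j$, let $P'_a$ rank her successor's object first and, if it is different, her own second. For $S\subseteq C_j$, consider the profile in which members of $S$ have $P_a$ and the other members of $C_j$ have $P'_a$. We show by induction on $|S|$ that $C_j$ trades.

If $S$ is empty, each member receives her own object or her successor's. Feasibility then requires that all keep their objects or all trade, and efficiency requires that they trade.

If $S$ is nonempty, each $a\in S$ can secure her successor's object by acting as $P'_a$. Every object she prefers to it is taken by an earlier cycle. By truthfulness she receives exactly that object. Now go around the cycle, starting from a member of $S$. Each member outside $S$ has lost her own object, so she too receives her successor's. This completes both inductions. ∎

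### Proof of Theorem 3

Put $L=\lceil\log n\rceil$. All random draws are made by the designer and shown to the agents. All messages have $O(\log n)$ bits.

**Lemma 6 (Forecasting).** *Let $I$ be a set of consecutive agents and $R$ a set of objects. In expected time $O(\sqrt n\log n)$, the designer can find a set $Q$ that differs in at most $4|I|L/\sqrt n$ objects from the set that $I$ takes from $R$ under SD. The same time suffices for any collection of disjoint sets $I$ simultaneously.*

*Proof.* For each agent and object, independently draw a threshold $N\in\{0,\ldots,L\}$ with $\Pr[N\le j]=2^{j-L}$. Note that $\Pr[N=j+1]\le2\Pr[N=j]$ for every $j$.

Each agent keeps a count for each object, initially zero. Her **list** consists of $\emptyset$ and the objects whose counts have reached their thresholds. She reports each object as it joins the list, together with its position in her ranking of the list. She makes one such report per period, and then says that she has finished.

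Repeat the following trial $\lceil\sqrt n\rceil$ times. The designer simulates SD on $R$, restricting agents to their lists, and tells each agent what was available at her turn. The agent adds one to the count of every available object that she prefers to her simulated assignment. Such objects are necessarily unlisted, so no count ever exceeds $L$. She then reports the additions to her list.

Let $Q$ be the set of objects assigned in more than half of the trials.

*Accuracy.* In one trial, follow the symmetric difference between the sets of objects taken in the simulation and in the true SD, agent by agent. Let $o$ be an agent's true assignment and $o'$ her simulated one. If $o=o'$, nothing changes. If she prefers $o'$, it has already been taken in the true SD. If she prefers $o$ but its count is not raised, it has already been taken in the simulation. In these two cases, one assignment removes an element of the difference and the other adds at most one.

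The difference therefore grows only when the count of her true assignment is raised, and then by at most 2. The final differences sum to at most $2|I|L$ over all trials. An object on which $Q$ is wrong is wrong in at least half of the trials, which gives the bound.

*Time.* Fix an agent. The sets available to her in successive trials depend only on the thresholds of earlier agents. Condition on those thresholds and on her past simulated assignments, which determine her counts. Her own thresholds remain independent. Each is either known to equal its count, or known only to be at least its count.

In the next trial, scan her available objects from best to worst. The scan stops at $\emptyset$ or at the first object whose threshold equals its count. An object passed on the way joins her list exactly when its threshold exceeds its count by one. For each object, this is at most twice as likely as stopping. She therefore makes $j$ or more reports with probability at most $(2/3)^j$.

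Her initial list contains $j$ or more objects with probability at most $1/j!$, since $n2^{-L}\le1$. Waiting for the slowest of at most $n$ agents thus takes $O(\log n)$ periods per trial in expectation. ∎

**Lemma 7 (Following a chain).** *Agents $i=1,\ldots,m$, with $m\le n$, privately hold sets $A_i\subseteq\{0,\ldots,i-1\}$. A chain starts at $0$ and moves from $s$ to the least $i$ with $s\in A_i$, stopping if there is none. The designer can find the chain in expected time $O(\log^2n)$.*

*Proof.* Maintain public pointers $\lambda(s)$, initially $\infty$, and let $Y_i=\{s\in A_i:i<\lambda(s)\}$. In each period, agent $i$ names four independent uniform elements of $Y_i$, or says that it is empty. The designer sets $\lambda(s)$ to the least agent who has ever named $s$. She stops at the first period in which the set $U$ of agents who name elements has size at most $m/2$.

Let $Y_i'$ be the value of $Y_i$ after a period. An element $s\in Y_i$ survives with probability at most $e^{-4W_i(s)}$, where
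$$W_i(s)=\sum_{i'\le i:\ s\in Y_{i'}}\frac1{|Y_{i'}|}.$$
For each of the $m$ possible values of $s$,
$$\sum_{i:\ s\in Y_i}\frac{e^{-4W_i(s)}}{|Y_i|}\le\int_0^\infty e^{-4z}\,dz=\frac14.$$
Hence $E\sum_{i:Y_i\text{ nonempty}}|Y'_i|/|Y_i|\le m/4$.

The potential $\sum_i\sum_{j=1}^{|Y_i|}1/j$ is at most $m(1+\ln m)$. In each period it falls by at least $\sum_{i:Y_i\text{ nonempty}}(1-|Y_i'|/|Y_i|)$. While $|U|>m/2$, the expected fall is at least $m/4$. The designer therefore stops after $O(\log n)$ periods in expectation.

At that point, the successor of any $s$ on the chain is either $\lambda(s)$ or a member of $U$ below $\lambda(s)$, where $\infty$ means that the chain ends. The chain thus follows the public pointers until it next enters $U$.

For $s\in U\cup\{0\}$ and $i\in U$ with $i>s$, let $z_i(s)$ be the last term below $i$ in $s,\lambda(s),\lambda(\lambda(s)),\ldots$. If $s$ is on the chain, the next member of $U$ on the chain is the least $i\in U$, $i>s$, with $z_i(s)\in A_i$. Agent $i$ knows the set $\{s:z_i(s)\in A_i\}$. We have obtained a problem of the same form with at most $m/2$ agents, whose solution determines the original chain. There are $O(\log n)$ such reductions. ∎

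*Repairs.* Suppose that the designer knows the SD allocation $\mu$ of a set of consecutive agents from a set $R$, and one object is removed from or added to $R$.

After a removal, the set available at each turn is the old one minus at most one object. An agent whose old choice is missing takes her second choice, which becomes the missing object unless it is $\emptyset$. One period, in which everyone reports her second choice from her old available set, determines the new allocation.

After an addition, the set available at each turn is the old one plus at most one spare object. An agent who prefers the spare takes it, and her old choice becomes the spare. Number the agents from 1, let $\mu(0)$ be the added object, and apply Lemma 7 to
$$A_i=\{s<i:\mu(s)\,P_i\,\mu(i)\}.$$
The resulting chain determines the new allocation.

Restart the procedure of Lemma 7 whenever it exceeds twice the bound on its expected time. Its running time then has a geometric tail. Simultaneous repairs in disjoint sets of agents therefore take expected time $O(\log^3n)$.

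*The protocol.* To solve SD for consecutive agents $I$ and objects $R$, ask for a pick if $|I|=1$. Otherwise, split $I$ into halves $I_1$ and $I_2$ and proceed as follows.

1. Compute a forecast $Q$ for $(I_1,R)$.
2. Solve $(I_1,R)$ and $(I_2,R\setminus Q)$ recursively and simultaneously.
3. Change $R\setminus Q$, one object at a time, into the set actually left by $I_1$, repairing the allocation of $I_2$ after each change.

The result is always the SD allocation. Process all sets at the same depth of the recursion together. Forecasts take $O(\sqrt n\log^2n)$ periods in total. The sets halve in size at each depth, so Lemma 6 bounds the total number of repair steps by $O(\sqrt n\log n)$. The duration is $O(\sqrt n\log^4n)$.

*Incentives.* Admit a message only if some preference would have produced it together with all of that agent's earlier messages. Fix the designer's draws, and suppose that only agent $a$ deviates. Her entire sequence of messages is then the one prescribed for some preference $P'_a$. The outcome is therefore the SD allocation at $(P'_a,P_{-a})$. Since SD is strategy-proof, she does not gain for any realization of the draws. ∎
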